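\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}

\newcommand\R{{\mathbb R}}
\newcommand\C{{\mathbb C}}
\renewcommand\H{{\mathbb H}}
\newcommand\F{{\mathbb F}}
\newcommand\A{{\mathcal A}}
\newcommand\I{{\mathcal I}}
\newcommand\J{{\mathcal J}}
\newcommand\ii{{\mathrm i}}
\newcommand\ve{\varepsilon}
\DeclareMathOperator{\tsr}{tsr}
\DeclareMathOperator{\rc}{rc}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\Map}{Map}
\newcommand\calg{$C^*$-algebra}
\newcommand\ctalg{$C^{*,\tau}$-algebra}

\title[Unitaries of optimal size]{$K$-theory for real $C^*$-algebras via unitaries of optimal size}
\author{Claude}
\date{Autonomous unpublished manuscript}

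\begin{document}

\begin{abstract}
We prove that stabilization can be removed from the Boersema--Loring picture of the eight $KO$ groups. Over a unital algebra of finite radius of comparison, with any real structure, each class is represented by a unitary of prescribed size, uniquely up to homotopy. The leading constants in the size are optimal, and the bound is exact for algebras of stable rank one without finite-dimensional representations. We also find the optimal stable range for all homotopy groups, in all eight symmetry classes, in terms of the stable rank of the complex algebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $A$ be a complex \calg\ with a real structure $\tau$. Boersema and Loring \cite[Theorem~7.1]{BL} showed that each group $KO_i(A,\tau)$ consists of classes of unitary matrices with the symmetries in Table~\ref{tab:main}. Their picture is a stable one. A class has a representative of some size, and two representatives become homotopic after enough neutral blocks $I^{(i)}$, of size $n_i$, are added. There is no bound on the size of the representative or on the number of blocks.

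\begin{table}[ht]
\caption{Sizes and stable ranges}\label{tab:main}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c|c|c||c||c|c|}
\hline
group & symmetries & $n_i$ & $\gamma_i$ & $\ell$ & $c_i$\\ \hline\hline
$KO_{-1}$ & $u^\tau=u$ & 1 & 2 & $n-2s+2$ & $m\ell-1$\\ \hline
$KO_0$ & $u=u^*$, $u^\tau=u$ & 2 & 4 & $n-2s+2$ & $m\ell-1$\\ \hline
$KO_1$ & $u^\tau=u^*$ & 1 & 2 & $n-2s+2$ & $m\ell-2$\\ \hline
$KO_2$ & $u=u^*$, $u^\tau=-u$ & 2 & 2 & $2n-2s+2$ & $m\ell-2$\\ \hline
$KO_3$ & $u^{\sharp\otimes\tau}=u$ & 2 & 2 & $2n-2s+2$ & $m'\ell-1$\\ \hline
$KO_4$ & $u=u^*$, $u^{\sharp\otimes\tau}=u$ & 4 & 4 & $2n-2s+2$ & $m'\ell-1$\\ \hline
$KO_5$ & $u^{\sharp\otimes\tau}=u^*$ & 2 & 2 & $2n-2s+2$ & $m'\ell-2$\\ \hline
$KO_6$ & $u=u^*$, $u^{\sharp\otimes\tau}=-u$ & 2 & 2 & $2n-2s+2$ & $\min(m\ell,m'\ell-2)$\\ \hline
\end{tabular}

\smallskip
\parbox{0.92\textwidth}{\small Here $\tsr(A)\le s$, every irreducible representation of $A$ has dimension at least $m\in\{1,2,\dots,\infty\}$, and $m'$ is $m$ rounded up to an even number. See Theorems~\ref{thm:range} and~\ref{thm:size}.}
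\end{table}

We supply both bounds, using only invariants of the complex algebra and assuming nothing about $\tau$. Suppose that $A$ is unital and that its radius of comparison $\rc(A)$, taken with respect to traces, is finite. For $x=[u]\in KO_i(A,\tau)$ put $|x|=0$ if $i$ is odd. If $i$ is even, let $|x|$ be the maximum of $|(\mathrm{Tr}\otimes t)(u)|$ over the tracial states $t$ of $A$. No representative can have size less than $|x|$. Our main result, Theorem~\ref{thm:size}, says that $x$ is represented by an $N\times N$ unitary, uniquely up to homotopy, for every multiple $N$ of $n_i$ with
\begin{equation}\label{eq:main}
N>|x|+\gamma_i\rc(A)+C\Bigl(1+\sqrt{\rc(A)/m}\Bigr).
\end{equation}
Here $C$ is an absolute constant, and none of the $\gamma_i$ can be lowered. If $A$ has stable rank one and no finite-dimensional representations, the condition becomes
\[
N>|x|+\gamma_i\rc(A),
\]
with no condition at all for $i=1,5$. This bound is exact, including the strict inequality. In general some additive term is needed in \eqref{eq:main}, and we have not determined the best one.

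For instance, let $A$ be an irrational rotation algebra, with any real structure. Then $KO_{-1}(A,\tau)$ is the set of path components of $\{u\in U(A)\mid u^\tau=u\}$, and no matrices are involved. By contrast, for every $N$ there is a simple AH algebra of stable rank one with a class in $KO_{-1}$ that has no $N\times N$ representative. This cannot happen for the complex group $K_1$.

The second result, Theorem~\ref{thm:range}, needs neither a unit nor comparison. If a unitary contains $n$ neutral blocks and $\ell\ge1$, then further stabilization is $c_i$-connected at that unitary. The numbers $c_i$ are optimal. Along the way we confirm the expectation in \cite[Remark~7.3]{BL} that homotopies can be required to keep the scalar part fixed.

The closest earlier results are of two kinds. For complex unitary groups, stable ranges in terms of stable rank go back to Rieffel \cite{R83,R87} and Corach and Larotonda \cite{CL}. The absence of unstable homotopy is Thomsen's $K$-stability \cite{Th}. It was proved by Jiang for $\mathcal Z$-stable algebras \cite{Ji}, and recently by Evington, Hua, Schafhauser, Seth, Tikuisis and White for algebras with strict comparison and an almost divisible unit \cite{EHSSTW}.

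With real symmetries the question comes from topological insulators, where the matrix size is a number of bands. Kellendonk \cite{Ke} derived the stable picture from van Daele's $K$-theory. Unstable bounds are known over commutative algebras. Kennedy and Zirnbauer \cite{KZ} treat the classical symmetric spaces, and Bakuradze and Meyer \cite{BM} treat ``real'' and ``quaternionic'' bundles. Chung and Shapiro \cite{CS} remove stabilization for particular algebras of local operators. We know of no earlier bounds of this kind for the eight classes over general \calg s. One difficulty is that the hypotheses do not pass unchanged to the real form. Already $C([0,1],\C)$ has stable rank one while $C([0,1],\R)$ has stable rank two.

In Section~\ref{sec:gp} we develop general position for real forms, and in Section~\ref{sec:spheres} we use it to compute the connectivity of unit spheres in Hilbert modules. Section~\ref{sec:comparison} transfers comparison from $A$ to its real and quaternionic forms. The main theorems are proved in Section~\ref{sec:main}, and Section~\ref{sec:examples} contains the examples that show optimality.

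\section{Preliminaries}\label{sec:prelim}

A \ctalg\ is a complex \calg\ with a linear involutive $*$-antiautomorphism $\tau$. We write $\bar a=a^{\tau*}$ and apply this conjugation entrywise to matrices. Let $J$ denote any direct sum of blocks $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)$. A unital \ctalg\ $\A$ determines three real \calg s,
\[
B_\R=\{a\in\A\mid \bar a=a\},\quad B_\C=\A,\quad
B_\H=\{a\in M_2(\A)\mid J\bar aJ^*=a\}=B_\R\otimes\H .
\]
We put $e=1,1,2$ respectively, so that $M_e(\A)=B+\ii B$ in each case. Matrices over $B$ are also regarded as matrices over $\A$. A matrix $x$ is left invertible exactly when $x^*x$ is invertible, so this notion is the same over $B$ and over $\A$. We write $(x;y)$ for $x$ stacked above $y$.

The stable rank $\tsr(\A)$ is the least $s$ for which left invertible columns are dense in $\A^s$. A nonunital algebra is first unitized. By \cite{R83}, the condition $\tsr\le s$ passes to ideals, quotients and inductive limits, and for compact $Y$ we have
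\begin{equation}\label{eq:tsr}
\tsr(M_j(\A))=\Bigl\lceil\frac{\tsr(\A)-1}{j}\Bigr\rceil+1,\qquad
\tsr(C(Y))=\Bigl\lfloor\frac{\dim Y}{2}\Bigr\rfloor+1 .
\end{equation}

A map $f$ is \emph{$c$-connected at $u$} if its homotopy fiber over $f(u)$, based at $u$, has trivial $\pi_k$ for $0\le k<c$. This property is preserved by composition. When $c\ge1$, it implies that $f$ is bijective on $\pi_k$ for $1\le k<c$ and surjective on $\pi_c$, and that no other path component is sent to the component of $f(u)$.

Fix $i\in\{-1,\dots,6\}$. Put $\kappa(x)=\bar x$ if $i\le2$ and $\kappa(x)=J\bar xJ^*$ if $i\ge3$. The symmetries and neutral blocks of \cite{BL} are then as follows.
\[
\begin{array}{|c|c|c|}\hline
i&\text{symmetries}&I=I^{(i)}\\ \hline
-1,3&\kappa(u)=u^*&1_{n_i}\\
0,4&\kappa(u)=u=u^*&\diag(1_{n_i/2},-1_{n_i/2})\\
1,5&\kappa(u)=u&1_{n_i}\\
2,6&-\kappa(u)=u=u^*&\ii J\\ \hline
\end{array}
\]
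Let $I_n$ be the sum of $n$ copies of $I$. Let $\widetilde A$ be $A$ with a new unit adjoined, and let $\lambda\colon\widetilde A\to\C$ be the quotient map.

\begin{defn}
$X_n=X^{(i)}_n(A,\tau)$ is the space of unitaries $u\in M_{nn_i}(\widetilde A)$ that have these symmetries and satisfy $\lambda(u)=I_n$. We embed $X_n$ in $X_{n+1}$ by $u\mapsto u\oplus I$.
\end{defn}

If $A$ is unital then $\widetilde A=A\oplus\C$, so $X_n$ is the space of all unitaries in $M_{nn_i}(A)$ with these symmetries. In that case we drop the summand $\C$, and all conditions on scalar parts, without comment.

The following actions preserve the symmetries. For $i=1,5$, the $\kappa$-fixed unitaries $g$ act by left multiplication. Otherwise we put $g\cdot u=gu\kappa(g)^*$, where $g$ is any unitary if $i=-1,3$ and is a $\kappa$-fixed unitary if $i$ is even. These actions have continuous local sections. Indeed, if $u'$ is near $u$, then $g\cdot u=u'$ for $g=u'u^*$ in the first case. In the others we take the unitary part of $y=1+u'u^*$, using $yu=u'\kappa(y)$. In all cases $\lambda(g)=1$ if $\lambda(u')=\lambda(u)$.

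\begin{prop}\label{prop:colim}
The natural map $\varinjlim\pi_0(X_n)\to KO_i(A,\tau)$ is a bijection.
\end{prop}

\begin{proof}
This is \cite[Theorem~7.1]{BL}, except that the homotopies there may move the scalar part. Let $u_t$ be such a homotopy, with $u_0,u_1\in X_n$. Using local sections, write $\lambda(u_t)=g_t\cdot I_n$ for a path of scalar matrices with $g_0=1$. Then $g_t^{-1}\cdot u_t$ joins $u_0$ to $g_1^{-1}\cdot u_1$ in $X_n$. Since $g_1$ fixes $I_n$,
\[
(g_1^{-1}\cdot u_1)\oplus I_n=(g_1^{-1}\oplus g_1)\cdot(u_1\oplus I_n).
\]
The usual real rotations join $g_1^{-1}\oplus g_1$ to $1$ within the stabilizer of $I_{2n}$.
\end{proof}

\section{General position for real $C^*$-algebras}\label{sec:gp}

\begin{defn}
Let $D$ be a hereditary subalgebra of a unital real \calg\ $B$, let $L=\overline{BD}$, and let $z\in M_l(B)$ be positive, where $l\ge0$. A pair $(a,c)\in M_k(D)\times M_{l\times k}(L)$ is \emph{regular} if $(1+a;zc)$ is left invertible. We call $z$ \emph{ample for $D$} if regular pairs are dense when $k=1$.
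\end{defn}

Regularity is an open condition. We will use two observations on rectangular matrices.

\begin{lemma}\label{lem:id}
\begin{enumerate}
\item If $(1+\alpha\beta;w)$ is left invertible, so is $(1+\beta\alpha;w\alpha)$.
\item If $(1+\alpha\beta+\delta;w)$ is left invertible and $\|\delta\|<1$, so is $\bigl(1+\alpha\beta(1+\delta)^{-1};w(1+\delta)^{-1}\bigr)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $p(1+\alpha\beta)+qw=1$, then $\alpha=p\alpha(1+\beta\alpha)+qw\alpha$. Substituting this in the last term of $1=(1+\beta\alpha)-\beta\alpha$ gives (1). For (2), multiply on the right by $(1+\delta)^{-1}$.
\end{proof}

Recall that the closed ideal generated by a positive element $h$ has an approximate unit of contractions of the form
\begin{equation}\label{eq:au}
\textstyle\sum_{j=1}^kw_j^*hw_j,\qquad w_j\in h^{1/2}B .
\end{equation}
The first part of the next lemma adapts Rieffel's argument for matrix algebras \cite[Section~6]{R83}.

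\begin{lemma}\label{lem:morita}
Suppose $z$ is ample for $D$.
\begin{enumerate}
\item Regular pairs are dense for every $k$.
\item If $D=\overline{hBh}$ with $h\ge0$, then $z$ is ample for the ideal $\I$ generated by $h$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) We use induction on $k$. Let $k\ge2$, let $f=1+a$ have rows $f_j$, and let $c_1$ be the first column of $c$. After a small perturbation $(f_{11};zc_1)$ is left invertible. With $\Delta=f_{11}^*f_{11}+c_1^*z^2c_1$, a left inverse is $(p,q)=\Delta^{-1}(f_{11}^*,c_1^*z)$. Here $p\in1+D$ and $q$ has entries in $L^*$.

Add $(1-f_{21})(pf_1+qzc)$ to the second row, which makes its first entry $1$. Add $1-f_{11}$ times the new second row to the first row. Then use the first row to clear the rest of the first column of $f$ and of $c$. With their coefficients held fixed, these operations compose to a homeomorphism of $(1+M_k(D))\times M_{l\times k}(L)$, because their effects on the scalar part cancel. This homeomorphism and its inverse preserve regularity. Now apply the inductive hypothesis to the pair obtained by deleting the first row and column, and transform back.

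(2) By \eqref{eq:au}, any $(a,c)\in\I\times\I^l$ is close to $(\beta\alpha,\gamma\alpha)$, where $\alpha$ is a column with entries in $hB$, $\beta=a\alpha^*$ and $\gamma=c\alpha^*$. The entries of $\alpha\beta$ lie in $D$ and those of $\gamma$ lie in $L$. By (1) and Lemma~\ref{lem:id}(2), a small change in $\beta$ and $\gamma$ makes $(1+\alpha\beta;z\gamma)$ left invertible. Then $(\beta\alpha,\gamma\alpha)$ is regular by Lemma~\ref{lem:id}(1).
\end{proof}

Suppose now that $\tsr(\A)\le s$. Put
\[
r=2s-2\ \text{ for }B=B_\R,\qquad r=s-1\ \text{ for }B=B_\C\text{ or }B_\H .
\]

\begin{lemma}\label{lem:base}
For every positive $h\in B$, the matrix $1_B^{\oplus r}\oplus h$ is ample for the ideal generated by $h$.
\end{lemma}

\begin{proof}
There is a real linear isomorphism $\rho\colon B^r\to M_{(s-1)\times e}(\A)$ given by left multiplication by a scalar matrix. For $B_\C$ it is the identity, for $B_\R$ it is $(\psi';\psi'')\mapsto\psi'+\ii\psi''$, and for $B_\H$ it takes the first row of each entry.

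Since $1_{s-1}$ is ample for $\A$, Lemma~\ref{lem:morita}(1) shows that left invertible matrices are dense in $M_{(s+e-1)\times e}(\A)$. The map $(a,y,\psi)\mapsto(a+\ii y,\rho\psi)$ on $B\times B\times B^r$ is onto, hence open. So by Lemma~\ref{lem:id}(2), the matrix $(1+h^2(a+\ii y);\rho\psi)$ is left invertible for a dense set of triples. By Lemma~\ref{lem:id}(1), so is $(1+h(a+\ii y)h;\rho\psi h)$. Its rows are scalar combinations of the rows of
\[
(1+hah;\ \psi h;\ h\cdot yh),
\]
which is therefore left invertible. This proves ampleness for $\overline{hBh}$. Now use Lemma~\ref{lem:morita}(2).
\end{proof}

Nagisa, Osaka and Phillips \cite{NOP} showed that each real parameter raises the stable rank of a complex \calg\ by at most one. We need a version in which a parameter costs only one copy of $h$.

\begin{lemma}\label{lem:parameter}
Let $B$ be any unital real \calg, and let $\I$ be the ideal generated by $h\ge0$. If $z$ is ample for $\I$, then $z\oplus h$ is ample for $C([0,1],\I)\subset C([0,1],B)$.
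\end{lemma}

\begin{proof}
Put $V=\I^{1+l}$. Let $\Omega\subset V$ and $\Omega'\subset V\times\I$ be the regular sets for $z$ and $z\oplus h$. Row operations show that
\begin{equation}\label{eq:shear}
(\xi,y)\in\Omega'\quad\text{whenever}\quad\xi-vhy\in\Omega\text{ for some }v\in V.
\end{equation}
In particular $\Omega\times\I\subset\Omega'$. By subdividing a given path, it is enough to join $(\xi,y)$ to $(\xi',y)$ in $\Omega'$, for $\xi,\xi'\in\Omega$, while staying within $\|\xi-\xi'\|+\ve$ of $(\xi,y)$.

Choose an element \eqref{eq:au} that almost fixes $\xi'-\xi$, and a small $\eta>0$. Put
\[
v_j=\eta^{-1}(\xi'-\xi)w_j^*,\qquad
\xi_j=\xi+\zeta+(\xi'-\xi)\textstyle\sum_{p\le j}w_p^*hw_p .
\]
As $\Omega$ is open and dense, an arbitrarily small $\zeta\in V$ puts all the $\xi_j$ and all the $\xi_{j-1}-v_jhy$ in $\Omega$. We may assume that the segments $[\xi,\xi_0]$ and $[\xi_k,\xi']$ lie in $\Omega$. On the segment from $(\xi_{j-1},y)$ to $(\xi_j,y+\eta w_j)$, the expression in \eqref{eq:shear} with $v=v_j$ is constant, so this segment lies in $\Omega'$. From there we move to $(\xi_j,y)$ within $\Omega\times\I$. The partial sums of \eqref{eq:au} are contractions, so the resulting path obeys the required bound.
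\end{proof}

Suitable elements $h$ come from a real form of Glimm's halving lemma.

\begin{lemma}\label{lem:glimm}
Let $B$ be $B_\R$, $B_\C$ or $B_\H$. Let $\pi$ be a homomorphism of $\A$ onto a prime \calg, and let $\J$ be an ideal of $B$ with $\pi(\J)\ne0$. Suppose that $p\in M_k(B)$ is positive and that the complex hereditary subalgebra generated by $\pi(p)$ has dimension at least $4K^2$. Then there are a positive contraction $h\in\J$ with $\pi(h)\neq0$, an element $f\in B$, and rows $b_j$ and columns $b'_j$ over $B$ such that
\[
fh=hf=h,\qquad b_jpb'_l=\delta_{jl}f\quad(1\le j,l\le K).
\]
\end{lemma}

\begin{proof}
For small $\theta>0$, the hereditary subalgebra $D\subset M_k(B)$ generated by $(p-\theta)_+$ satisfies $\dim_\R\pi(D)\ge4K^2$. Some self-adjoint element of $\pi(D)$ has at least $K$ nonzero spectral values. Otherwise $\pi(D)$ would have a unit that is a sum of fewer than $K$ minimal projections. Their corners would be $\R$, $\C$ or $\H$, giving dimension at most $4(K-1)^2$.

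Functional calculus now gives orthogonal positive $h_1,\dots,h_K\in D$ with $\pi(h_j)\ne0$. By primeness and $M_e(\A)=B+\ii B$, there are matrices $x_j$ over $\J$ such that $x=x_0h_1x_1\cdots h_Kx_K$ lies in $\J$ and $\pi(x)\neq0$. Scale so that $\|x\|\le1$. For each $j$ we can write $g=x^*x$ as $\alpha_jh_j\beta_j$. Let $h=(g-\delta)_+$, with $\delta>0$ so small that $\pi(h)\ne0$, and let $\varphi(t)=1/\max(t,\delta)$. Take $f=\varphi(g)g$ and $b_j=\varphi(g)\alpha_jh_j^{1/2}$. Since $h_j\in D$, we can solve $pb'_j=h_j^{1/2}\beta_j$.
\end{proof}

\section{Connectivity of unit spheres}\label{sec:spheres}

In this section $\A=\widetilde A$, and $s,m,m'$ are as in Table~\ref{tab:main}, with $s$ finite. Let $B^0\subset B$ be the kernel of $\lambda$. A module will mean a Hilbert module $P=pB^k$ with $p$ a projection. It is \emph{full} if $p$ generates $M_k(B)$ as an ideal. Let $S(B^{n+1}\oplus P)$ be the space of vectors $\xi$ with $\xi^*\xi=1$ that are congruent modulo $B^0$ to the first basis vector $\epsilon$. Define
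\begin{gather*}
\sigma_\R(n)=m(n-2s+2)-2,\qquad \sigma_\C(n)=2m(n-s+1)-1,\\
\sigma_\H(n)=2m'(n-s+1)-2 .
\end{gather*}

\begin{prop}\label{prop:sphere}
Let $B=B_\F$ with $\F=\R,\C$ or $\H$. If $n>r$, then $S(B^{n+1}\oplus P)$ is $\sigma_\F(n)$-connected. If $n=r$, $m=\infty$ and $P$ is full, then it is weakly contractible.
\end{prop}

\begin{proof}
By polar decomposition we may replace unit vectors by left invertible vectors congruent to $\epsilon$. Let $k$ be in the asserted range, and suppose that a map $\phi$ from $S^k$ to this space is not homotopic to the constant $\epsilon$.

There is a maximal ideal among the closed ideals $\J\subset B^0$ modulo which $\phi$ is still not homotopic to $\epsilon$. To apply Zorn's lemma, take a homotopy modulo the closed union of a chain, and lift it to a continuous family of vectors congruent to $\epsilon$ with the correct ends. By compactness this family is left invertible modulo some member of the chain.

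The hypotheses pass to quotients, so we may assume that the maximal ideal is $0$. Then $A\ne0$, and $\phi$ is homotopic to $\epsilon$ modulo any nonzero ideal $\I\subset B^0$. Such a homotopy is implemented by a path of invertible module maps, starting at $1$ and congruent to $1$ modulo $B^0$, and this path lifts. Thus $\phi$ is homotopic to a map congruent to $\epsilon$ modulo $\I$. We reach a contradiction by finding a nonzero $\I$ for which all such maps are homotopic to $\epsilon$.

\emph{Case 1: $A$ has an irreducible representation $\pi$ of dimension at least $2K$, where $K=k+2$.} Write the module as $B\oplus B^r\oplus P'$, with $P'$ the range of a projection $p$. Either $P'$ contains $B$, or $p$ is full and $\pi$ is infinite-dimensional. In both cases $\pi(p)$ has rank at least $2K$. Take $h\in B^0$, $b_j$ and $b_j'$ from Lemma~\ref{lem:glimm}, and let $\I$ be generated by $h$. By Lemmas~\ref{lem:base} and~\ref{lem:parameter}, the matrix $1_B^{\oplus r}\oplus h^{\oplus K}$ is ample for $C([0,1]^{k+1},\I)$. Hence it is ample for the quotient $C(S^k\times[0,1],\I)$.

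Let $(1+a,\psi,y)$ be the linear homotopy from $\phi$ to $\epsilon$. There are arbitrarily small perturbations over $\I$ for which
\[
\bigl(1+a';\ \psi';\ h(b_1y+\delta_1);\ \dots;\ h(b_Ky+\delta_K)\bigr)
\]
is left invertible. If $y'=y+\sum pb_j'\delta_j$, then $hb_jy'=h(b_jy+\delta_j)$. So $(1+a',\psi',y')$ is a homotopy of left invertible vectors. Its ends are as close as we wish to $\phi$ and $\epsilon$, which suffices.

\emph{Case 2: the irreducible representations of $A$ have a largest dimension $j<\infty$.} Now $m\le j$ and $n>r$. The intersection of the kernels of the smaller irreducible representations is a nonzero $j$-homogeneous ideal of $A$. It is the section algebra of a locally trivial $M_j(\C)$-bundle.

If $B\ne B_\C$, then $\tau$ induces an involution on the base. Either some nonempty open set is disjoint from its image, or the involution is trivial. In the latter case $\tau$ is locally the transpose conjugated by a continuous symmetric or antisymmetric unitary, and a local change of basis makes that unitary constant. In all cases we obtain a nonzero ideal $\I\cong C_0(U,Q)$ of $B^0$, where $\overline U$ is compact and both the algebra bundle and $P$ are trivial over $\overline U$. The fiber $Q$ is
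\begin{align*}
&M_j(\C)&&\text{for }B_\C,\\
&M_j(\R),\ M_j(\C)\text{ or }M_{j/2}(\H)&&\text{for }B_\R,\\
&M_j(\H),\ M_{2j}(\C)\text{ or }M_{2j}(\R)&&\text{for }B_\H.
\end{align*}
The third choice occurs only for even $j$. Since $M_j(C(\overline U))$ is a quotient of an ideal of $A$, formula \eqref{eq:tsr} gives $\dim\overline U\le2j(s-1)+1$.

Write $Q=M_l(\mathbb K)$ and $d=\dim_\R\mathbb K$. Then $\phi$ is a map from $\overline U\times S^k$, constant on $\partial U\times S^k$, to the space $W$ of injective linear maps $\mathbb K^l\to\mathbb K^{l'}$, where $l'\ge(n+1)l$. This space is $(d(ln+1)-2)$-connected. That number is at least $2jn$ for $B_\C$ and at least $jn-1$ for $B_\R$. For $B_\H$ it is at least $2jn-1$ when $j$ is even and at least $4jn$ when $j$ is odd. Subtracting $2j(s-1)+1$ leaves at least $\sigma_\F(n)$ in every case. So $W$ is $(\dim\overline U+k)$-connected, and the extension theorem of dimension theory contracts $\phi$ relative to $\partial U\times S^k$.
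\end{proof}

\section{Comparison for real $C^*$-algebras}\label{sec:comparison}

In this section $\A=A$ is unital and $B$ is $B_\R$ or $B_\H$. Let $T$ be the space of tracial states of $A$, extended to matrices without normalization, so that $t(1_B)=e$. The rank $\rk_t(x)=\lim_nt((x^*x)^{1/n})$ is subadditive, does not increase under multiplication, and is jointly lower semicontinuous in $t$ and $x$.

For positive matrices, $a\precsim b$ means that $a$ is a limit of elements $y^*by$. The elementary properties of this relation \cite[Section~2]{Ro} hold over $B$ with the same proofs. We let $\rc(A)$ be the infimum of the $\rho>0$ such that, for positive matrices over $A$,
\[
\rk_t(a)+\rho<\rk_t(b)\text{ for all }t\in T\quad\Longrightarrow\quad a\precsim b .
\]
This is the radius of comparison of Toms \cite{To06} with traces in place of quasitraces, which makes no difference for exact algebras. We assume that $\rc(A)<\infty$. In particular $T$ is nonempty.

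\begin{lemma}\label{lem:tsr}
$\tsr(A)\le\rc(A)+3$.
\end{lemma}

\begin{proof}
Let $n=\lfloor\rc(A)\rfloor+3$ and $a\in A^n$. The element $y=(\ve^2-aa^*)_+$ has rank at least $n-1$ at every trace. So $1\precsim y$, and $\overline{yA^n}$ contains a unit vector $w$. Cutting off the singular values of $a$ below $\ve$ gives $a'$ with $\|a-a'\|\le\ve$ and $ya'=0$. Then $a'+\ve w$ is left invertible.
\end{proof}

We first compare over $B$ up to a tracial error. The proof is a maximality argument in a sequence algebra.

\begin{lemma}\label{lem:tracial}
Let $a,q\in M=M_k(B)$ be positive contractions with $\rk_t(a)+\eta\le t(q)$ for all $t\in T$. Let $K$ be a positive integer with $K\eta\ge2\rc(A)+5$, and let $\delta>4K/m$. Then there is a contraction $x\in Y=\overline{qMa}$ such that
\[
t(x^*x)>t(a)-\delta\qquad\text{for all }t\in T .
\]
\end{lemma}

\begin{proof}
Let $\mu$ be the infimum of $\max_{t\in T}t(a-x^*x)$ over contractions $x\in Y$, and suppose that $\mu\ge\delta$. From now on let $x=(x_n)\in\ell^\infty(Y)$ be a minimizing sequence. Consider the compact set
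\[
T_\infty=\bigcap_n\overline{\{t\circ\mathrm{ev}_j\mid t\in T,\ j\ge n\}}
\]
of tracial states on $\ell^\infty(A)$. On it we have $t(x^*x)\ge t(a)-\mu$. It suffices to find $x'\in\ell^\infty(Y)$ with
\begin{equation}\label{eq:better}
\rk_t(x')>t(a)-\mu\qquad\text{for all }t\in T_\infty .
\end{equation}
Indeed, for small $\theta>0$ the contraction $x''=x'(x'^*x'+\theta)^{-1/2}$ then satisfies $t(a-x''^*x'')<\mu$ on $T_\infty$. But the definition of $\mu$ gives $t_n\in T$ with $t_n(a-x_n''^*x_n'')\ge\mu$, and a cluster point of $t_n\circ\mathrm{ev}_n$ yields a contradiction.

\emph{Step 1: a rank estimate.} Let $T_0\subset T_\infty$ be the closed set on which $\rk_t(x)\le t(a)-\mu$. For $t\in T_0$ we have $\rk_t(x)=t(x^*x)=t(a)-\mu$, so the spectral measure of $x^*x$ is carried by $\{0,1\}$.

Choose a continuous partition of unity $\varphi_0+\varphi_1+\varphi_2=1$ on $[0,1]$, with supports in $[0,\frac12]$, $[\frac12,1]$ and $[\frac14,\frac34]$ respectively. Put
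\[
x^{(j)}=x\varphi_j(x^*x),\quad p'=\varphi_0(x^*x)\,a\,\varphi_0(x^*x),\quad q'=\varphi_0(xx^*)\,q\,\varphi_0(xx^*).
\]
Then $t(p')\ge t(a)-\rk_t(x)=\mu$ for $t\in T_0$. Likewise $t(q'_n)\ge t(q)-\rk_t(x_n)\ge\eta$ for $t\in T$ and all $n$.

We look for $x'$ in the form $x+q'yp'$ with $y\in\ell^\infty(M)$. Such elements lie in $\ell^\infty(Y)$. The elements $x^{(1)}$ and $w(y)=x^{(0)}+q'yp'$ are orthogonal on both sides, so their ranks add. With $\chi(v)=6v(1-v)$ we have $\rk_t(x^{(2)})\le t(\chi(x^*x))$. Therefore
\begin{equation}\label{eq:rank}
\rk_t(x+q'yp')-t(a)+\mu\ \ge\ \rk_t(w(y))+\beta(t),
\end{equation}
where $\beta(t)=t((\varphi_1-\chi)(x^*x))-t(a)+\mu$ is continuous and vanishes on $T_0$.

\emph{Step 2: general position near one trace.} Fix $t_0\in T_0$. We claim that there is a positive contraction $h\in\ell^\infty(B)$ with $t_0(h)>0$ such that, for a dense set of $y$,
\begin{equation}\label{eq:claim}
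t(h)\le2K\rk_t(w(y))\qquad\text{for all }t\in T_\infty .
\end{equation}

The quotient of $\ell^\infty(A)$ on which $t_0$ is faithful has an extreme tracial state taking a value at least $\mu$ at $p'$. Its GNS representation $\pi$ generates a finite factor, so it has prime image. If the factor is a matrix algebra, its size is at least $m$, and $\pi(p')$ has rank at least $\mu m>4K$. If it has type $\mathrm{II}_1$, the hereditary subalgebra of $\pi(p')$ is infinite-dimensional. In either case Lemma~\ref{lem:glimm} gives $h$ with $t_0(h)>0$ and $b_jp'b'_lh=\delta_{jl}h$ for $j,l\le2K$.

Let $s=\tsr(A)$. By Lemma~\ref{lem:tsr}, $K\eta>s+1+\rc(A)$. So there is $\theta>0$ with $1_{s+1}\precsim(q_n'-\theta)_+^{\oplus K}$ over $A$ for all $n$. This gives a matrix $\Lambda$ over $\ell^\infty(A)$, of norm at most $\theta^{-1/2}$, with $\Lambda q'^{\oplus K}\Lambda^*=1_{s+1}$.

Given $y$ and columns $c_1,\dots,c_{2K}\in\ell^\infty(B^k)$, put
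\[
y'=y+\textstyle\sum c_jb_j,\qquad \xi_j=w(y)b'_j+q'c_j,\qquad \zeta=(\xi_j+\ii\xi_{K+j})_{j\le K}.
\]
Then $\xi_jh=w(y')b_j'h$. The affine map $(c_j)\mapsto\Lambda\zeta$ is onto $M_{(s+1)\times e}(\ell^\infty(A))$, hence open. Left invertible matrices are dense in this space. Over $A$ this is Lemma~\ref{lem:morita}(1), and replacing a left invertible $v$ by $v+\ve v|v|^{-1}$ supplies the uniform bound needed for sequences. So $\Lambda\zeta$ is left invertible for arbitrarily small $c_j$, and then
\[
\rk_t(h)=\rk_t(\Lambda\zeta h)\le\textstyle\sum_j\rk_t(\xi_jh)\le2K\rk_t(w(y')).
\]
This proves the claim.

\emph{Step 3: all traces at once.} The function $t(h)/2K+\beta(t)$ is positive on a compact neighborhood of $t_0$. By \eqref{eq:rank} and \eqref{eq:claim}, the $y$ for which $x'=x+q'yp'$ satisfies \eqref{eq:better} on this neighborhood form a dense set. This set is also open, by lower semicontinuity. Cover $T_0$ by the interiors of finitely many such neighborhoods. On the compact remainder of $T_\infty$, inequality \eqref{eq:better} holds for $y=0$, hence for all small $y$. A small $y$ in the intersection of our finitely many dense open sets gives \eqref{eq:better} everywhere.
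\end{proof}

We will use the following consequence of the rank theorem of Antoine, Perera, Robert and Thiel \cite[\S1.3]{APRT}. If $A$ is unital, has stable rank one and has no finite-dimensional representations, then every positive constant is the rank function of a positive element of $A\otimes\mathcal K$. Separability is not required.

\begin{prop}\label{prop:compare}
There is an absolute constant $C_0$ with the following property. Put $E=0$ if $\tsr(A)=1$ and $m=\infty$, and put $E=C_0(1+\sqrt{\rc(A)/m})$ otherwise. If $p$ is a projection and $q$ is a positive contraction, both over $B$, and
\[
t(p)+2\rc(A)+E<t(q)\qquad\text{for all }t\in T,
\]
then $p\precsim q$ over $B$.
\end{prop}

\begin{proof}
Define a real $*$-homomorphism $\Gamma$ from matrices over $A$ to matrices over $B$ by applying entrywise
\[
a'+\ii a''\mapsto\begin{pmatrix}a'&-a''\\a''&a'\end{pmatrix}\ \text{ for }B_\R,\qquad
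a\mapsto\begin{pmatrix}a&0\\0&\bar a\end{pmatrix}\ \text{ for }B_\H .
\]
Over $A$, the matrix $\Gamma(w)$ is unitarily equivalent to $w\oplus\bar w$. If $w$ is already over $B$, then $\Gamma(w)$ is unitarily equivalent over $B$ to $w\oplus w$. For $B_\H$ this holds because all unital $*$-embeddings of $\H$ in $M_2(\H)$ are unitarily conjugate.

We first choose $K,\eta,\delta$ as in Lemma~\ref{lem:tracial}, a number $\rho$, and a positive contraction $g$ over $B$ such that, for all $t\in T$,
\begin{equation}\label{eq:choice}
\begin{gathered}
\rho>\rc(A)+22\delta,\qquad t(p)+2\rho+\eta\le t(q),\\
\rho-\delta\le t(g)\le\rk_t(g)\le\rho .
\end{gathered}
\end{equation}
If $E=0$, take $\rho$ slightly above $\rc(A)$, then $\eta$ and $\delta$ small, then $K$ large. The rank theorem and Dini's theorem give a positive contraction $g_1$ over $A$ with $(\rho-\delta)/2\le t(g_1)\le\rk_t(g_1)\le\rho/2$ for all $t$. Let $g=\Gamma(g_1)$.

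Otherwise take $g=1_\rho$, where $\rho$ is the least even integer greater than $\rc(A)+22\delta$. If $m=\infty$, use $\eta=\delta=1$ and $K$ large. If $m<\infty$, use
\[
K=\bigl\lceil\sqrt{m(\rc(A)+1)}\bigr\rceil,\qquad\eta=(2\rc(A)+5)/K,\qquad\delta=5K/m .
\]
Both $\eta$ and $\delta$ are at most an absolute constant times $1+\sqrt{\rc(A)/m}$. Thus \eqref{eq:choice} holds for a suitable $C_0$.

Apply Lemma~\ref{lem:tracial} to $a=p\oplus g\oplus g$, padding with zeros as needed. Put $f=x^*x\precsim q$ and $b=(a-f)_+\in\overline{aMa}$. Both $a$ and $f$ lie below the support projection of $a$, so
\[
t(b)\le\rk_t(a)-t(f)<3\delta .
\]
Let $b_1,b_2,b_3$ be the diagonal blocks of $b$. Since $b\le3(b_1\oplus b_2\oplus b_3)$ and $a-b\le f$, we have
\[
(p-3b_1)\oplus(g-3b_2-3b_3)\oplus(g-3b_2-3b_3)\le f .
\]
If $c$ is self-adjoint and $c\le f$, then $c_+^3\le c_+fc_+$, so $c_+\precsim f$. Hence
\[
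p'\oplus g'\oplus g'\precsim q,\quad\text{where }p'=(p-3b_1)_+\text{ and }g'=(g-3b_2-3b_3)_+ .
\]
Let $w=(b_1-\frac14)_+$. Then $p'+w$ is invertible in the corner of $p$, so $p\precsim p'\oplus w$. Also $\rk_t(w)\le4t(b_1)<12\delta$, while $\rk_t(g')\ge t(g')>\rho-10\delta$. By \eqref{eq:choice} we get $w\precsim g'$ over $A$. Applying $\Gamma$ gives $w\oplus w\precsim g'\oplus g'$ over $B$. Therefore $p\precsim p'\oplus w\precsim q$.
\end{proof}

\begin{cor}\label{cor:sphere}
Let $P$ be the range of a projection $p$ over $B_\R$ or $B_\H$. Its unit sphere is nonempty if $t(p)>e+2\rc(A)+E$ for all $t$, and is path connected if $t(p)>3e+2\rc(A)+E$ for all $t$. The same holds over $A$ with $\rc(A)$ in place of $2\rc(A)+E$.
\end{cor}

\begin{proof}
The first statement says that $1_B\precsim p$. For the second, let $\xi,\xi'\in P$ be unit vectors. The element $q=(p-4\xi\xi^*-4\xi'\xi'^*)_+$ satisfies $t(q)\ge t(p)-2e$. So $1_B\precsim q$, and the closed range of $q$ contains a unit vector $\zeta$. We have $\|\xi^*\zeta\|\le\frac12$ and $\|\xi'^*\zeta\|\le\frac12$. Hence the segments from $\zeta$ to $\xi$ and to $\xi'$ consist of left invertible vectors, and can be normalized.
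\end{proof}

\section{$K$-theory via unitaries of a fixed size}\label{sec:main}

\subsection{Splitting off a neutral block}

Let $A$ again be arbitrary, and consider the inclusion $X_L\to X_{L+1}$. Let $v_0$ be the scalar isometry of size $(L+1)n_i\times n_i$ onto the last block. Let $F$ be the space of isometries $v$ over $\widetilde A$ with $\lambda(v)=v_0$, where we also require $\kappa(v)=v$ unless $i=-1,3$. For $u\in X_{L+1}$, define the space of neutral summands
\[
\Sigma(u)=\{v\in F\mid u\kappa(v)=vI\}\qquad(i\ne1,5).
\]
For $i=1,5$, let $\Sigma(u)$ be a point.

\begin{lemma}\label{lem:frames}
\begin{enumerate}
\item The homotopy fiber $\Phi$ of $X_L\to X_{L+1}$ at $u'\in X_L$ lies in a fiber sequence $\Omega F\to\Phi\to\Sigma(u'\oplus I)$.
\item If $F$ is path connected and $\Sigma(u)\ne\emptyset$, then $u$ is homotopic to an element of $X_L$.
\end{enumerate}
\end{lemma}

\begin{proof}
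Let $G$ be the acting group of Section~\ref{sec:prelim}, restricted to $\lambda(g)=1$. It acts on $F$ by left multiplication. This action also has local sections, given by the unitary part of $v'v^*+(1-v'v'^*)(1-vv^*)$. So any equivariant map to $F$ or to $X_{L+1}$ is locally trivial, possibly with empty fibers.

For $i=1,5$, apply this to $u\mapsto uv_0$, whose fiber over $v_0$ is $X_L$. Otherwise apply it to the two projections of
\[
Z=\{(u,v)\in X_{L+1}\times F\mid u\kappa(v)=vI\}.
\]
The fiber of $Z\to F$ over $v_0$ is $X_L$, and the fiber of $Z\to X_{L+1}$ over $u$ is $\Sigma(u)$. Both statements follow from the factorization $X_L\to Z\to X_{L+1}$.
\end{proof}

We now identify $\Sigma(u)$ in terms of unit spheres.

For $i=0,4$, the two columns of $v$ over $B$ are unit vectors in the ranges $P_\pm$ of $p_\pm=\frac12(1\pm u)$. Thus $\Sigma(u)=S(P_+)\times S(P_-)$.

For $i=2,6$, let $\theta$ be the conjugate linear map on columns given by $\xi\mapsto\bar\xi$ or $\xi\mapsto J\bar\xi$ respectively. It anticommutes with $u$ and $I$, and $\kappa(v)=v$ means $v\theta=\theta v$. If $\omega\in\C^2$ is a unit vector with $I\omega=\omega$, then $\omega,\theta\omega$ is an orthonormal basis. So $v\mapsto v\omega$ identifies $\Sigma(u)$ with $S(P_+)$, where now $P_+$ is a module over $B_\C$.

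For $i=-1,3$, the space $\Sigma(u)$ is the unit sphere of $P_u=\{v\mid u\kappa(v)=v\}$. The matrix $V=\frac12\bigl(1+u,\ \ii(1-u)\bigr)$ satisfies $VV^*=1$ and $u\kappa(V)=V$. So $v\mapsto V^*v$ identifies $P_u$ with the range of the projection $V^*V$ over $B_\R$ or $B_\H$. This projection is full, and it has trace $(L+1)e$.

When $u=u_0\oplus I_{n+1}$, each of these modules has a free summand of rank $n+1$. The space $F$ is a unit sphere or a space of $2$-frames, and the $2$-frames in $B^{2L+2}$ fiber over $S(B^{2L+2})$ with fiber $S(B^{2L+1})$. Proposition~\ref{prop:sphere} therefore gives the connectivities in Table~\ref{tab:conn}, whenever the argument of $\sigma$ exceeds the corresponding $r$.

\begin{table}[ht]
\caption{Connectivity of $F$ and of $\Sigma(u_0\oplus I_{n+1})$}\label{tab:conn}
\small
\setlength{\tabcolsep}{4pt}
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|c||c|c|c|c|c|c|c|c|}\hline
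$i$&$-1$&0&1&2&3&4&5&6\\ \hline
$F$&$\sigma_\C(L)$&$\sigma_\R(2L)$&$\sigma_\R(L)$&$\sigma_\R(2L)$&$\sigma_\C(2L)$&$\sigma_\H(2L)$&$\sigma_\H(L)$&$\sigma_\H(L)$\\ \hline
$\Sigma$&$\sigma_\R(n)$&$\sigma_\R(n)$&$\infty$&$\sigma_\C(n)$&$\sigma_\H(n)$&$\sigma_\H(n)$&$\infty$&$\sigma_\C(n)$\\ \hline
\end{tabular}
\end{table}

\subsection{The main theorems}

Call $u\in X_L$ \emph{full} if $i$ is odd, or if $i$ is even and both $p_+$ and $p_-$ are full.

\begin{thm}\label{thm:range}
Let $(A,\tau)$ be a \ctalg, with or without a unit, such that $\tsr(A)\le s<\infty$ and every irreducible representation has dimension at least $m$. Let $\ell$ and $c_i$ be as in Table~\ref{tab:main}.
\begin{enumerate}
\item If $\ell\ge1$ and $L'\ge L\ge n$, then $X_L\to X_{L'}$ is $c_i$-connected at every point $u=u_0\oplus I_n$. In particular, if $c_i\ge1$, every element of $X_L$ with the same $KO_i$ class as $u$ is homotopic to $u$ in $X_L$.
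\item If $s=1$, $m=\infty$ and $L'\ge L\ge1$, then $X_L\to X_{L'}$ is $\infty$-connected at every full $u$.
\end{enumerate}
\end{thm}

\begin{proof}
It suffices to treat $L'=L+1$. By Lemma~\ref{lem:frames}, the map is $c$-connected if $F$ is $c$-connected and $\Sigma(u\oplus I)$ is $(c-1)$-connected. In (1), this gives the following values of $c$, since $L\ge n$ and $m'\le2m$:
\[
\begin{array}{ll}
\sigma_\R(n)+1\quad(i=-1,0),\qquad&\sigma_\H(n)+1\quad(i=3,4),\\
\sigma_\R(n)\quad(i=1),&\sigma_\H(n)\quad(i=5),\\
\sigma_\R(2n)\quad(i=2),&\min(\sigma_\C(n)+1,\sigma_\H(n))\quad(i=6).
\end{array}
\]
These are the numbers $c_i$. The statement about classes follows from Proposition~\ref{prop:colim}. In (2) we have $r=0$, and the modules describing $\Sigma(u\oplus I)$ have the form $B\oplus P$ with $P$ full. So both $F$ and $\Sigma(u\oplus I)$ are weakly contractible by Proposition~\ref{prop:sphere}.
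\end{proof}

For even $i$ the number $t(u)$ is unchanged by homotopy and by adding neutral blocks, so $|x|$ is well defined.

\begin{thm}\label{thm:size}
There is an absolute constant $C$ with the following property. Let $(A,\tau)$ be a unital \ctalg\ with $\rc(A)<\infty$, all of whose irreducible representations have dimension at least $m$. Let $x\in KO_i(A,\tau)$, and let $N$ be a positive multiple of $n_i$. Suppose that one of the following holds.
\begin{enumerate}
\item $N>|x|+\gamma_i\rc(A)+C\bigl(1+\sqrt{\rc(A)/m}\bigr)$.
\item $\tsr(A)=1$, $m=\infty$, and either $i\in\{1,5\}$ or $N>|x|+\gamma_i\rc(A)$.
\end{enumerate}
Then $x$ is represented by a unitary in $M_N(A)$ with the symmetries of Table~\ref{tab:main}. Any two such representatives are homotopic in $M_N(A)$ through unitaries with these symmetries.
\end{thm}

\begin{proof}
The hypotheses persist when $N$ increases. By Proposition~\ref{prop:colim}, it is enough to show, for $N=Ln_i$, that $X_L\to X_{L+1}$ is a bijection on the path components that represent $x$. By Lemma~\ref{lem:frames}, this holds if $F$ is simply connected and, for all representatives $u\in X_{L+1}$ and $u'\in X_L$, the space $\Sigma(u)$ is nonempty and $\Sigma(u'\oplus I)$ is path connected.

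The modules describing $\Sigma(u)$ have traces
\[
e+N\ \ (i=-1,3),\qquad e+\frac{N\pm t(u)}2\ \ (i=0,4),\qquad 1+\frac{N+t(u)}2\ \ (i=2,6),
\]
and those for $i=2,6$ are modules over $A$.

In case (1), with $C$ large enough, Corollary~\ref{cor:sphere} shows that every $\Sigma(u)$ is nonempty and path connected. Also $N\ge2\rc(A)+7\ge2\tsr(A)+1$ by Lemma~\ref{lem:tsr}, so $F$ is simply connected by Table~\ref{tab:conn}.

In case (2), $F$ is weakly contractible, which settles $i=1,5$. For the other $i$, Corollary~\ref{cor:sphere} with $E=0$ shows that $\Sigma(u)$ is nonempty. If $i$ is even, then $N>|x|$ gives $t(1\pm u')>0$ for all $t$. Since $\rc(A)$ is finite, this implies that $u'$ is full. So $\Sigma(u'\oplus I)$ is weakly contractible, as in Theorem~\ref{thm:range}(2).
\end{proof}

\begin{cor}
Let $A$ be simple, unital and infinite-dimensional, with stable rank one and strict comparison by traces. Let $\tau$ be any real structure, and let $n\ge1$. For odd $i$, the map $\pi_0(X_n)\to KO_i(A,\tau)$ is bijective. For even $i$ it is injective, and its image is $\{x\mid |x|<nn_i\}$, together with the classes of $\pm1_{nn_i}$ when $i=0,4$.
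\end{cor}

\begin{proof}
Here $\rc(A)=0$ and $m=\infty$. All traces are faithful, so a self-adjoint unitary $u\ne\pm1$ of size $N$ has $|[u]|<N$.
\end{proof}

\section{Examples: spheres and Villadsen algebras}\label{sec:examples}

We first note how to move an example from degree $i\le2$ to degree $i+4$. The real symmetric unitary $J\otimes J\in M_4(\C)$ has the form $WW^{\mathrm{Tr}}$ with $W$ unitary. Blockwise conjugation by $W$ identifies $\kappa$ in degree $i$ over $(A,\tau)$ with $\kappa$ in degree $i+4$ over $(M_2(A),\sharp\otimes\tau)$. A further real orthogonal conjugation matches the neutral blocks. We obtain homeomorphisms, compatible with stabilization,
\begin{equation}\label{eq:shift}
X_n^{(i+4)}(M_2(A),\sharp\otimes\tau)\cong X^{(i)}_{\nu n}(A,\tau),\qquad
\nu=\begin{cases}4&i=-1,0,1,\\2&i=2.\end{cases}
\end{equation}
Passing from $A$ to $M_2(A)$ halves both the matrix size and the radius of comparison.

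The inductive limits below use the methods of Villadsen \cite{V98,V99}. We need two known facts. A unital limit of algebras $M_{m_j}(C(Y_j))$ has radius of comparison at most $\frac12\limsup\dim(Y_j)/m_j$; see \cite[Corollary~5.2]{To09} and \cite[Lemma~5.1]{AA}. A simple unital AH algebra with diagonal connecting maps has stable rank one \cite[Theorem~4.1]{EHT}.

\begin{example}[Theorem~\ref{thm:size}(2) is exact]
Let $i\ne1,5$ and $R>0$. There is a simple unital infinite-dimensional AH algebra $A$ with $\tsr(A)=1$ and $\rc(A)\le R$, a real structure $\tau$, and a class $x\in KO_i(A,\tau)$ with $|x|=0$ that has no representative of size $N\le\gamma_iR$.
\end{example}

\begin{proof}
By \eqref{eq:shift} we may assume $i\in\{-1,0,2\}$. We start with a unitary $u_0$ over $(C(Y),\mathrm{id})$.
\begin{itemize}
\item For $i=-1$, let $Y=S^1$ and $u_0(z)=z$. Then $P_{u_0}$ is the M\"obius bundle.
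\item For $i=0$, let $Y=S^1$ and $u_0(a,b)=\left(\begin{smallmatrix}a&b\\b&-a\end{smallmatrix}\right)$. Then $P_+$ is the M\"obius bundle.
\item For $i=2$, let $Y=S^2$ be the unit imaginary quaternions, and let $u_0(y)$ be $\ii$ times left multiplication by $y$ on $\R^4$. Then $P_+$ is the sum of two copies of a Hopf line bundle.
\end{itemize}
The external sum of $k$ copies of this bundle, over $Y^k$, has Stiefel--Whitney class $w_k\ne0$ in the first two cases. It has nonzero $k$-th Chern class in the third.

Put $\rho=2R/\dim Y$. Take $m_0=1$ and an integer $k_0>\rho$. Define $k_{j+1}=d_jk_j$ and $m_{j+1}=(d_j+1)m_j$, where $d_j\ge1$ is least with $k_{j+1}/m_{j+1}>\rho$. Then $k_j/m_j$ decreases to $\rho$, since a larger limit would make the $d_j$ bounded and the limit zero.

Let $A_j=M_{m_j}(C(Y^{k_j}))$ with the transpose. Map $A_j$ to $A_{j+1}$ diagonally, using the $d_j$ coordinate projections and one point evaluation. Choose the points so that their images under iterated coordinate projections are dense in every earlier $Y^{k_j}$. The limit $A$ is then simple, $\tsr(A)=1$ and $\rc(A)\le R$.

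Let $x$ be the class of the external sum of $k_0$ copies of $u_0$. For even $i$ this unitary has pointwise trace zero, so $|x|=0$. At stage $j$ its bundle is the external sum of $k_j$ copies, plus a trivial bundle. Suppose $x$ has a representative of size $N$. By approximation, symmetrization and polar decomposition, we may assume that this representative and a stable homotopy to the given one both lie over some $A_j$. The bundle of the new representative has rank $Nm_j$ if $i=-1$, and rank $Nm_j/2$ otherwise. Its $k_j$-th characteristic class is nonzero, so this rank is at least $k_j>\rho m_j$. In all three cases this says $N>\gamma_iR$.
\end{proof}

Letting $R$ grow shows that $\gamma_i$ cannot be lowered in Theorem~\ref{thm:size}(1) for $i\ne1,5$. For $i=1$, let $d$ be even and $A=C(S^{d-1})$, so that $\rc(A)\le d/2$. The clutching function of $TS^d$ has size $d$ and is stably trivial, but it is not homotopic to $1_d$. Hence $\gamma_1$ cannot be lowered either, nor can $\gamma_5$, by \eqref{eq:shift}. When $d=2$ we have $\rc(A)=0$, so the additive term cannot be omitted.

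\begin{example}[The numbers $c_i$ are optimal]
Let $m$ be finite, $\ell\ge1$ and $c_i\ge0$. There is an algebra satisfying the hypotheses of Theorem~\ref{thm:range} for which no map $X_n\to X_{n'}$ with $n'>n$ is $(c_i+1)$-connected at $I_n$.
\end{example}

\begin{proof}
Over $\C$, write the orbit of $I_k$ as $G_k/K_k$. For $k'>k$, the homotopy fiber $\Phi$ of $G_k/K_k\to G_{k'}/K_{k'}$ is also the homotopy fiber of $K_{k'}/K_k\to G_{k'}/G_k$. The first nonzero homotopy groups of $O(k')/O(k)$, $U(k')/U(k)$ and $Sp(k')/Sp(k)$ lie in degrees $k$, $2k+1$ and $4k+3$. The long exact sequence shows that $\pi_q(\Phi)$ is nontrivial for the following $q$.
\[
\begin{array}{|c||c|c|c|c|c|}\hline
i&-1&0&1&2&6\\ \hline
G_k&U(k)&O(2k)&O(k)&O(2k)&Sp(k)\\
K_k&O(k)&O(k)\times O(k)&1&U(k)&U(k)\\ \hline
q&k&k&k-1&2k-1&2k+1\\ \hline
\end{array}
\]
For $i\le2$, and for $i=6$ with $m$ odd, take $A=M_m(C(S^D))$ with the transpose, where $D=2m(s-1)+1$. Then $\tsr(A)=s$ by \eqref{eq:tsr}. The homotopy fiber in question is $\Map(S^D,\Phi)$, with $k=mn$. It has nontrivial homotopy in degree $q-D=c_i$.

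In the remaining cases take $A=M_2(A_0)$ with $\sharp\otimes\mathrm{Tr}$, where $A_0=M_{m'/2}(C(S^D))$ and $D=2m'(s-1)+1$. By \eqref{eq:shift}, we use column $i-4$ of the table with $k=\nu nm'/2$. Again $q-D=c_i$.
\end{proof}

\begin{example}[The condition $\ell\ge1$ is optimal when $m=\infty$]
Let $s\ge2$ and choose $n$ with $\ell=0$. There is a unital $(A,\tau)$, with $\tsr(A)\le s$ and no finite-dimensional representations, for which $X_n\to X_{n+1}$ is not $\infty$-connected at $I_n$.
\end{example}

\begin{proof}
Put $d=2s-2$. Let $L_l$ be the Hopf line bundle on $\C P^{d3^l}$, and consider the real bundle
\[
\xi_j=\bigotimes_{0\le l<j}(\R\oplus L_l)\quad\text{over}\quad Y_j=\prod_{0\le l<j}\C P^{d3^l}.
\]
It has rank $3^j$, and $\dim Y_j=d(3^j-1)$. Let $B_\R=\varinjlim\mathrm{End}(\xi_j)$ under the maps $a\mapsto a\otimes1$, and let $A$ be its complexification. Then $m=\infty$. The bound given by \eqref{eq:tsr} also holds for locally trivial matrix bundles \cite{Ni}, so $\tsr(A)\le s$.

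We have $\xi_j=\R\oplus\eta_j$, where $\eta_j=\bigoplus_{l<j}\xi_l\otimes_\R L_l$ is a complex bundle. The Euler class of the $l$-th summand is monic of degree $3^l$ in the first Chern class of $L_l$. By induction, $\mathrm{eu}(\eta_j)^d$ generates the top cohomology of $Y_j$. The Chern classes of $TS^d\otimes\C$ vanish, so
\[
\mathrm{eu}(TS^d\otimes\xi_j)=\mathrm{eu}(TS^d)\,\mathrm{eu}(\eta_j)^d\ne0 .
\]
Thus $TS^d\otimes\xi_j$ is not isomorphic to $\xi_j^{\oplus d}$, which has a nowhere zero section. It follows that the scalar map $y\mapsto y\oplus1_{k-1}$, from $S^d$ to the $k$-frames in $B_\R^{d+k}$, is not null-homotopic. Indeed, a null-homotopy could be moved to a finite stage, where it would identify these two complementary bundles.

Now apply Lemma~\ref{lem:frames}(1). For $i=1$ we have $n=d$ and $\pi_d(F)\ne0$. For $i=-1,0$ we have $n=d$, the space $F$ is weakly contractible, and $\pi_d(\Sigma)\ne0$. For $i=2$ we have $2n=d$ and $\pi_d(F)\ne0$, while $\pi_d(\Sigma)=0$. The last assertion holds because, at stage $j$, the space $\Sigma$ consists of the sections over $Y_j$ of a bundle with $d3^j$-connected fiber. In each case $\Phi$ is not weakly contractible.

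For $i\ge3$, perform the construction with $2s-1$ in place of $s$ and pass to $M_2(A)$, which has stable rank at most $s$. Under \eqref{eq:shift} one stabilization step becomes $\nu$ steps. The first is not $\infty$-connected, and the others are, by Theorem~\ref{thm:range}.
\end{proof}

\end{document}
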